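\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Cocompact domains in compactifications of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-elementary hyperbolic discrete subgroup of a semisimple Lie group is Anosov as soon as its action on the symmetric space is compactified by an open subset of some equivariant compactification, for instance the horofunction compactification of any invariant Finsler metric. We also consider groups that need not be hyperbolic: a Zariski dense subgroup of a simple Lie group that is compactified in this way is a cocompact lattice or contains a Morse element.
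\end{abstract}

\maketitle

\section{Introduction}

For a discrete group $\Gamma$ of isometries of a rank one symmetric space $X$, convex cocompactness can be read from the quotient. It holds precisely when $X/\Gamma$ becomes compact after adding the quotient of the domain of discontinuity $\Omega_\Gamma\subset\partial_\infty X$ \cite{Bowditch}.

In higher rank both sides of this equivalence have to change. A Zariski dense discrete subgroup of a simple Lie group of higher rank that acts cocompactly on a convex set is a lattice \cite{KleinerLeeb,Quint}, and the place of convex cocompact groups is taken by the Anosov subgroups \cite{Labourie,GW}. The visual boundary, in turn, is replaced by the horofunction boundary of a Finsler metric.

For instance, Garc\'ia and Porti \cite{GP}, extending \cite{Garcia}, use the maximum metric on a product of two proper $\mathrm{CAT}(-1)$ spaces. They compactify the diagonal action of a quasi-convex group, as well as the product of two cocompact actions with the same translation lengths, and they ask in which other cases their boundary is useful. Kapovich and Leeb \cite{KL} compactify every Anosov subgroup by means of a regular polyhedral metric, whose horofunction compactification is the maximal Satake compactification. Related constructions appear in \cite{GKW} and \cite{DR}.

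In each of these works the boundary is chosen to suit the group, and there are infinitely many boundaries to choose from. Here we ask which groups can be compactified at all.

Let $G$ be a connected semisimple linear Lie group without compact factors and let $X$ be its symmetric space. An \emph{equivariant compactification} of $X$ is a compact Hausdorff space $Z$, with a continuous action of $G$, that contains $X$ as a dense open orbit. Examples are the horofunction compactifications of all invariant Finsler metrics, and those of Satake, Martin and Karpelevich. We say that a discrete subgroup $\Gamma<G$ is \emph{compactified} in $Z$ if there is a $\Gamma$-invariant open set $U$, with $X\subset U\subset Z$, on which $\Gamma$ acts properly discontinuously and cocompactly. The main result of this paper is:

\begin{theorem}\label{thm:main}
Let $\Gamma<G$ be a discrete subgroup that is hyperbolic and non-elementary. The following are equivalent:
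\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is Anosov.
\item $\Gamma$ is compactified in the maximal Satake compactification of $X$.
\item $\Gamma$ is compactified in some equivariant compactification of $X$.
\end{enumerate}
\end{theorem}

The implication (a)$\Rightarrow$(b) is due to Kapovich and Leeb \cite{KL}, and we prove (c)$\Rightarrow$(a). The closest earlier result, to our knowledge, is also in \cite{KL}: (b) implies (a) when $U$ is a union of strata and $\Gamma$ is assumed to be uniformly regular. There, cocompactness is used to show that $\Gamma$ is undistorted, and the gap in the Cartan projection comes from the regularity assumption. Undistorted hyperbolic groups need not be Anosov, even free ones \cite[Appendix~A]{GGKW}. In Theorem~\ref{thm:main} the gap is deduced from cocompactness, with no assumption on the boundary or on the shape of $U$.

For product actions we get a converse to the constructions of \cite{GP} that covers every choice of metric:

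\begin{corollary}\label{cor:products}
Let $G=G_1\times\dots\times G_k$ be a product of rank one groups and let $\Gamma<G$ be discrete, hyperbolic and non-elementary. Then $\Gamma$ is compactified in the horofunction compactification of some invariant Finsler metric if and only if one of the projections $\Gamma\to G_i$ has finite kernel and convex cocompact image.
\end{corollary}

To prove Theorem~\ref{thm:main} we start, as in \cite{KL}, from a coarse retraction $f\colon X\to\Gamma$. The main new step is that $f$ sends certain broken geodesics to subsets of polynomial growth. In a hyperbolic group such a subset cannot wind around the identity, and it follows that geodesic words in $\Gamma$ stay non-trivial when small elements of $G$ are inserted along them. The perturbed words then generate a proper open semigroup of $G$. By an argument of San Martin and Tonelli \cite{ST} this semigroup singles out a simple root, and the gap for that root follows from a perturbation argument in the style of Ma\~n\'e \cite{Mane}, see also \cite{BG}.

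\medskip

It remains to see what happens when $\Gamma$ is not hyperbolic. Cocompact lattices are trivially compactified, and one might expect them to be the only Zariski dense examples in a simple group besides the Anosov ones. This is not the case:

\begin{proposition}\label{prop:divisible}
A discrete subgroup of $\SL(n,\R)$ that acts cocompactly on a properly convex open subset of $\mathbb{P}(\R^n)$ is compactified in the maximal Satake compactification.
\end{proposition}

Benoist has constructed groups of this kind in $\SL(4,\R)$ that are Zariski dense, contain $\mathbb{Z}^2$ and are not lattices \cite{BenoistII,BenoistIV}. So hyperbolicity cannot be dropped from Theorem~\ref{thm:main}. What holds in general is a rank rigidity theorem:

\begin{theorem}\label{thm:rank}
Let $G$ be simple and let $\Gamma<G$ be discrete and Zariski dense. If $\Gamma$ is compactified in some equivariant compactification of $X$, then $\Gamma$ is a cocompact lattice or it contains a Morse element.
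\end{theorem}

For divisible convex sets a dichotomy of this type is due to Zimmer \cite{Zimmer}, see also \cite{Islam}. One step in our proof adapts to limit sets the commutator argument of Einsiedler and Katok \cite{EK}, and is close in spirit to \cite{KleinerLeeb,Quint}. We do not classify the non-hyperbolic groups that occur in the second alternative.

\section{Preliminaries}

Write $X=G/K$, $o=K$ and $\fg=\mathfrak{k}\oplus\fp$. Fix a Cartan subspace $\fa\subset\fp$, of dimension $r$, with simple roots $\Delta$, closed positive chamber $\fa^+$ and Weyl group $W$. Let $A=\exp\fa$, let $M$ be the centralizer of $\fa$ in $K$, and let $P=MAN$ and $P^-=MAN^-$ be the corresponding opposite minimal parabolic subgroups.

Every $x\in X$ is of the form $k\exp(a)o$ with $k\in K$ and a unique $a=\mu(x)\in\fa^+$. We write $\mu(g)=\mu(go)$ for the \emph{Cartan projection}. It satisfies $d(o,x)=|\mu(x)|$ and
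\begin{equation}\label{eq:cartan}
|\mu(gx)-\mu(x)|\le|\mu(g)|,\qquad |\mu(x)-\mu(y)|\le d(x,y).
\end{equation}
The same holds for the Cartan projection of a Levi subgroup.

For $\theta\subset\Delta$, let $P_\theta=L_\theta N_\theta$ be the parabolic subgroup in which $N_\theta$ consists of the positive roots that involve some element of $\theta$. The Levi subgroup $L_\theta$ is the centralizer of the common kernel of the roots in $\Delta\setminus\theta$. For $\alpha\in\Delta$, a pair in $G/P_\alpha\times G/P_\alpha^-$ is \emph{transverse} if it lies in the orbit of $(P_\alpha,P_\alpha^-)$. This orbit is open and its stabilizer is $L_\alpha$. The map $Y\mapsto\exp(Y)P_\alpha$ is a homeomorphism from $\fn_\alpha^-$ onto the set of points transverse to $P_\alpha^-$.

An element $g\in G$ is \emph{loxodromic} if $g=b\,m\exp(\lambda)b^{-1}$, with $m\in M$ and $\lambda$ in the interior of $\fa^+$. Its centralizer lies in $bMAb^{-1}$. Its attracting and repelling points in $\cF=G/P$ are $g^+=bP$ and $g^-=bw_0P$, where $w_0$ is the longest element of $W$. We use the following facts from \cite{Benoist97}, see also \cite{BQ}. Every Zariski dense subsemigroup of $G$ contains a loxodromic element. A Zariski dense subgroup $\Gamma$ has a unique minimal closed invariant set $\cL\subset\cF$, its \emph{limit set}, which is Zariski dense. The pairs $(g^+,g^-)$ with $g\in\Gamma$ loxodromic form a dense subset of $\cL\times\cL$.

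In a finitely generated group $\Gamma$ we denote the word metric by $d_\Gamma$, the word length by $|\cdot|$, and the Gromov product at the identity by $(\cdot|\cdot)$. If $\Gamma$ is \emph{hyperbolic}, there is $\delta$ such that
\[
(\gamma|\gamma'')\ge\min\{(\gamma|\gamma'),(\gamma'|\gamma'')\}-\delta ,
\]
and there are $\varepsilon,C>0$ such that, for all $k\ge1$ and $\eta_0,\dots,\eta_k\in\Gamma$,
\begin{equation}\label{eq:chain}
e^{-\varepsilon(\eta_0|\eta_k)}\le C\sum_{i=1}^k e^{-\varepsilon(\eta_{i-1}|\eta_i)},
\end{equation}
see \cite[III.H.3]{BH}. An element $g$ of infinite order is \emph{Morse} if $\langle g\rangle$ is undistorted and every quasi-geodesic with endpoints on $\langle g\rangle$ stays within a distance of $\langle g\rangle$ that depends only on its constants.

\begin{definition}
A finitely generated subgroup $\Gamma<G$ is \emph{Anosov} if there are $\alpha\in\Delta$ and $c,C>0$ such that
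$\alpha(\mu(\gamma))\ge c|\gamma|-C$ for all $\gamma\in\Gamma$.
\end{definition}

By \cite{KLP,BPS} this agrees with the definition in \cite{Labourie,GW}, for some proper parabolic subgroup. In the proofs, the letters $c$ and $C$ stand for positive constants that may change from one occurrence to the next.

\section{The coarse retraction}

In this section $\Gamma<G$ is any discrete subgroup that is compactified in an equivariant compactification $Z$, by an open set $U$. We construct a map $f\colon X\to\Gamma$ that carries all the information we need about $Z$.

\begin{lemma}\label{lem:balls}
For every neighborhood $O$ of $1$ in $G$ there is $\epsilon>0$ such that $B(x,\epsilon)\subset O x$ for all $x\in X$.
\end{lemma}

\begin{proof}
Write $x=k\exp(a)o$ with $a\in\fa^+$. A point of $B(x,\epsilon)$ is of the form $k\exp(a)p\,o$, with $p\in N^-A$ close to $1$. It is the image of $x$ under $k\exp(a)p\exp(-a)k^{-1}$. This element is uniformly close to $1$, because $\Ad(\exp a)$ does not expand $\fn^-\oplus\fa$.
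\end{proof}

\begin{proposition}\label{prop:retraction}
The group $\Gamma$ is finitely generated. For a suitable word metric there is a map $f\colon X\to\Gamma$ with $f(o)=1$ such that:
\begin{enumerate}[label=(\alph*)]
\item $d_\Gamma(f(\gamma x),\gamma f(x))\le1$ for all $\gamma\in\Gamma$ and $x\in X$.
\item $d_\Gamma(f(x),f(y))\le C\,d(x,y)+C$ for all $x,y\in X$.
\item There are compact symmetric neighborhoods $O_0\supset O_1\supset\cdots$ of $1$ in $G$ such that $d_\Gamma(f(hx),f(x))\le1$ whenever $|f(x)|\le n$ and $h\in O_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D\subset U$ be a compact set with $o\in D$ and $\Gamma D=U$. As $U$ is open, there is a compact symmetric neighborhood $O_0$ of $1$ with $O_0D\subset U$. The set
\[
Q=\{\gamma\in\Gamma\mid \gamma O_0D\cap O_0D\ne\emptyset\}
\]
is finite. Choose $f(x)$ so that $x\in f(x)D$, with $f(o)=1$. Then $f(y)\in\gamma Q$ whenever $y\in\gamma O_0D$. In particular $f(\gamma x)\in\gamma f(x)Q$.

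Let $\epsilon$ be given by Lemma~\ref{lem:balls} for $O_0$. If $d(x,y)<\epsilon$, then $f(x)^{-1}y\in O_0D$, so $f(y)\in f(x)Q$. Subdividing geodesics, we see that $Q$ generates $\Gamma$ and that (a) and (b) hold for its word metric. For (c), take $O_n=\bigcap_{|\gamma|\le n}\gamma O_0\gamma^{-1}$.
\end{proof}

Next we join $o$ to each point $x=k\exp(a)o$, $a\in\fa^+$, by a broken geodesic. For $t\ge0$ define $a(t)\in\fa^+$ and $c_x(t)\in X$ by
\[
\alpha(a(t))=\min\{\alpha(a),t\}\quad\text{for all }\alpha\in\Delta,\qquad c_x(t)=k\exp(a(t))o .
\]
The paths $c_x$ are uniformly Lipschitz, and $c_x(t)=x$ for large $t$. They can be arbitrarily long, but their images in $\Gamma$ are small:

\begin{proposition}\label{prop:polynomial}
There is $C$ such that, for all $x\in X$, $h\in O_0$ and $R\ge1$, the set $\{f(hc_x(t))\mid t\ge0\}$ contains at most $CR^r$ elements of length $\le R$.
\end{proposition}

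\begin{proof}
Put $T=C_1R$, where $C_1$ is a large constant. By Proposition~\ref{prop:retraction}(b), the times $t\le T$ contribute at most $CR$ elements. Let $\theta=\{\alpha\in\Delta\mid\alpha(a)>T\}$. For $t\ge T$ the element $\exp(a(t)-a(T))$ centralizes $L_\theta$, and every root of $N_\theta$ is at least $T$ on $a(t)$.

We first describe the rest of the path as seen from $\gamma o$, for $|\gamma|\le R$. Write
\[
\gamma^{-1}hk=k_1\,l\exp(Y),\qquad k_1\in K,\quad l\in L_\theta,\quad Y\in\fn_\theta .
\]
The projection $X\to L_\theta o$ along $N_\theta$ does not increase distances. Hence $d(o,lo)$ and $d(o,\exp(Y)o)$ are at most $CR$, and $|Y|\le e^{CR}$. For $t\ge T$ we have $|\Ad(\exp(-a(t)))Y|\le e^{CR-T}$. So, if $C_1$ is large enough, $\exp(Y)$ moves $\exp(a(t))o$ by at most $1$.

By the Cartan decomposition of $L_\theta$ and \eqref{eq:cartan},
\[
l\exp(a(T))o=k_2\exp(a(T)+e_\gamma)o,\qquad k_2\in K\cap L_\theta,\quad |e_\gamma|\le CR .
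\]
Multiplying by $\exp(a(t)-a(T))$ and setting $k_\gamma=k_1k_2$, we obtain
\begin{equation}\label{eq:view}
d\big(\gamma^{-1}hc_x(t),\,k_\gamma\exp(a(t)+e_\gamma)o\big)\le1\qquad\text{for all }t\ge T .
\end{equation}
The pair $(k_\gamma,e_\gamma)$ does not depend on $t$.

Now suppose that $\gamma=f(hc_x(t))$ for some $t\ge T$, and put $y=k_\gamma\exp(a(t)+e_\gamma)o$. By \eqref{eq:view} we have $|f(y)|\le n$, for a uniform constant $n$. Let $\gamma'$ be another element of length $\le R$, with
\[
k_{\gamma'}k_\gamma^{-1}\in O_n\qquad\text{and}\qquad |e_{\gamma'}-e_\gamma|\le1 .
\]
The point $y'=k_{\gamma'}k_\gamma^{-1}y$ satisfies $|f(y')|\le n+1$, by Proposition~\ref{prop:retraction}(c). By \eqref{eq:view} it lies within distance $2$ of $\gamma'^{-1}hc_x(t)$. Therefore $|\gamma'^{-1}\gamma|$ is uniformly bounded.

Finally, $K\times\{e\in\fa\mid|e|\le CR\}$ is covered by at most $CR^r$ sets in each of which any two pairs are related as above. Each of these sets accounts for a bounded number of elements $f(hc_x(t))$.
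\end{proof}

\section{Hyperbolic groups}

In this section $\Gamma$ is hyperbolic, non-elementary and compactified, and we prove that it is Anosov. In Subsection~\ref{sub:perturb} we show that long geodesic words survive small perturbations in $G$. In Subsection~\ref{sub:semigroups} we attach a simple root to each proper open semigroup, and in Subsection~\ref{sub:gap} we prove the gap for this root.

\subsection{Perturbing geodesic words}\label{sub:perturb}

A small element of $G$ may move $f(x)$ a long way when $f(x)$ is far from the identity. However, it hardly changes its direction:

\begin{lemma}\label{lem:visual}
For every $R>0$ there are $R'\ge R$ and an open neighborhood $O\subset O_0$ of $1$ such that $(f(x)|f(hx))\ge R$ whenever $|f(x)|\ge R'$ and $h\in O$.
\end{lemma}

\begin{proof}
Let $n$ be a large integer, and suppose that $|f(x)|>n$ and $h\in O_n$. Put $y_j=c_x(j)$ for $j=0,\dots,J$, where $y_J=x$. Consecutive points $f(y_j)$, and consecutive points $f(hy_j)$, are at distance at most a uniform constant $C_2\ge1$.

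Let $j_0<J$ be the last index with $|f(y_{j_0})|\le n$. Then $|f(y_{j_0})|>n-C_2$, and $f(hy_{j_0})$ is within distance $1$ of $f(y_{j_0})$. For $j>j_0$ we have $|f(hy_j)|\ge n$; otherwise Proposition~\ref{prop:retraction}(c), applied to $hy_j$ and $h^{-1}$, would give $|f(y_j)|\le n$. Thus the chain
\[
f(y_J),\dots,f(y_{j_0}),\,f(hy_{j_0}),\dots,f(hy_J)
\]
joins $f(x)$ to $f(hx)$, has steps of size at most $C_2$, and consists of elements of length at least $n-C_2-1$.

If $f(x)=f(hx)$, their Gromov product exceeds $n$. If not, erase the loops of the chain to get distinct elements $\eta_0=f(x),\dots,\eta_k=f(hx)$. We have $(\eta_{i-1}|\eta_i)\ge|\eta_i|-C_2$. By \eqref{eq:chain} and Proposition~\ref{prop:polynomial},
\[
e^{-\varepsilon(f(x)|f(hx))}\le C\sum_{i=1}^k e^{-\varepsilon|\eta_i|}\le C\sum_{l\ge n-C_2-1}l^r e^{-\varepsilon l}.
\]
The last sum tends to $0$ as $n\to\infty$, and the lemma follows.
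\end{proof}

Call a sequence $\gamma_1,\dots,\gamma_n$ in $\Gamma$ \emph{$(L,E)$-straight} if $|\gamma_i|\ge L$ for all $i$ and $(\gamma_i^{-1}|\gamma_{i+1})\le E$ for $i<n$.

\begin{lemma}\label{lem:robust}
For every $E\ge0$ there are $L$ and an open neighborhood $O$ of $1$ such that
\[
h_0\gamma_1h_1\gamma_2\cdots\gamma_nh_n\ne1
\]
for every $(L,E)$-straight sequence with $n\ge1$ and all $h_0,\dots,h_n\in O$.
\end{lemma}

\begin{proof}
Take $R'$ and $O$ from Lemma~\ref{lem:visual} for $R=E+2\delta+1$, and let $L=R'+E+\delta+2$. Put $x_i=\gamma_ih_i\cdots\gamma_nh_no$. We show by descending induction that $(f(x_i)|\gamma_i)\ge R'$. This holds for $i=n$, as $f(x_n)$ is within distance $2$ of $\gamma_n$.

Assume it for $i+1$. Then $|f(x_{i+1})|\ge R'$, so $\zeta=f(h_ix_{i+1})$ satisfies $(\zeta|f(x_{i+1}))\ge R$. Hence $(\zeta|\gamma_{i+1})\ge R-\delta>E+\delta$. Since $(\gamma_i^{-1}|\gamma_{i+1})\le E$, hyperbolicity gives $(\gamma_i^{-1}|\zeta)\le E+\delta$. Therefore
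\[
(\gamma_i\zeta|\gamma_i)=|\gamma_i|-(\gamma_i^{-1}|\zeta)\ge R'+2 .
\]
As $f(x_i)$ is within distance $1$ of $\gamma_i\zeta$, the induction is complete.

Applying Lemma~\ref{lem:visual} once more, $|f(h_0x_1)|\ge R>0$. Thus $h_0x_1\ne o$.
\end{proof}

\subsection{Open semigroups}\label{sub:semigroups}

The next lemma is contained in the work of San Martin and Tonelli \cite{ST}. We include a short proof.

\begin{lemma}\label{lem:semigroup}
Let $S\subset G$ be a non-empty open subsemigroup with $1\notin S$. There are $\alpha\in\Delta$ and $(\tau^+,\tau^-)\in G/P_\alpha\times G/P_\alpha^-$ such that $s\tau^+$ is transverse to $\tau^-$ for every $s\in S$.
\end{lemma}

\begin{proof}
After conjugating $S$, we may assume that it contains $b=m\exp(\lambda)$, with $m\in M$ and $\lambda$ in the interior of $\fa^+$. Let $W_S$ be the set of $w\in W$ such that $S$ meets the Bruhat cell $N^-wP$.

Let $s=n^-tn\in S$, with $n^-\in N^-$, $t\in wMA$ and $n\in N$. The elements $u=b^pn^-b^{-p}$ and $v=b^{-p}nb^p$ tend to $1$ as $p\to\infty$. So, for large $p$,
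\[
b^ptb^p=(u^{-1}b)\,(b^{p-1}sb^{p-1})\,(bv^{-1})\in S .
\]
Thus $w\in W_S$ if and only if $S$ meets $wMA$. In particular $W_S$ is a subgroup of $W$.

Suppose that $W_S$ contains a Coxeter element $w$, and take $s\in S\cap wMA$. As $w$ fixes no non-zero vector of $\fa$, some power $s_1$ of $s$ lies in the compact group $M$. There are arbitrarily large $p$ for which $s_1^{-p}$ is close to $s_1$, and hence lies in $S$. This gives $1\in S$, a contradiction.

Consequently there is $\alpha\in\Delta$ whose reflection $s_\alpha$ is not in $W_S$. If $s_\alpha$ occurs in a reduced word for $w$, then $N^-wP$ lies in the closure of $N^-s_\alpha P$, so it misses the open set $S$. Therefore $W_S$ lies in the Weyl group of $L_\alpha$, and $S\subset N^-P_\alpha$. We take $(\tau^+,\tau^-)=(P_\alpha,P_\alpha^-)$.
\end{proof}

\subsection{The Anosov condition}\label{sub:gap}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
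As explained in the introduction, only (c)$\Rightarrow$(a) has to be proved. We proceed in three steps.

\smallskip
\emph{Step 1: the semigroup.}
Let $g_0\in\Gamma$ have infinite order. As $\Gamma$ is non-elementary, some $u\in\Gamma$ fixes neither of the two endpoints of $g_0$ in $\partial\Gamma$. The products $(g_0^{-p}|g_0^{p})$ and $(g_0^{\pm p}|u^{-1}g_0^{\pm p})$ are then bounded for $p\ge1$. By hyperbolicity there is $E$, independent of $p$, such that $(g_0^{-p}|g_0^p)\le E$ and such that for every $\gamma\in\Gamma$ one of the four elements $\gamma'=u^i\gamma u^{-j}$, with $i,j\in\{0,1\}$, satisfies
\begin{equation}\label{eq:connect}
(g_0^{-p}|\gamma')\le E\qquad\text{and}\qquad(\gamma'^{-1}|g_0^p)\le E .
\end{equation}

Take $L$ and $O$ from Lemma~\ref{lem:robust}, and fix $g=g_0^p$ with $|g|\ge L$. Let $O'$ be an open neighborhood of $1$ with $O'O'\subset O$. Let $S$ be the set of products $h_0\gamma_1h_1\cdots\gamma_nh_n$ in which the sequence $(\gamma_i)$ is $(L,E)$-straight, $\gamma_1=\gamma_n=g$, the elements $h_0,h_n$ are in $O'$, and the other $h_i$ are in $O$. Then $S$ is an open semigroup, and $1\notin S$. Let $\alpha$ and $\tau^\pm$ be given by Lemma~\ref{lem:semigroup}.

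\smallskip
\emph{Step 2: reduction to a Levi subgroup.}
Let $\gamma\in\Gamma$ be long and let $\gamma'$ satisfy \eqref{eq:connect}. Cut a geodesic word for $\gamma'$ as $\gamma_1\cdots\gamma_n$, with $L\le|\gamma_i|\le2L+1$. The sequence $g,\gamma_1,\dots,\gamma_n,g$ is $(L,E)$-straight. Hence
\begin{equation}\label{eq:transverse}
g\,h_0\gamma_1h_1\cdots\gamma_nh_n\,g\,\tau^+\ \text{ is transverse to }\tau^-\ \text{ for all }h_0,\dots,h_n\in O .
\end{equation}
For $0\le i\le n$ put
\[
\tau_i^+=\gamma_{i+1}\cdots\gamma_n\,g\,\tau^+,\qquad \tau_i^-=(g\gamma_1\cdots\gamma_i)^{-1}\tau^- .
\]
By \eqref{eq:transverse}, every point of $O\tau_i^+$ is transverse to $\tau_i^-$. The pairs with this property form a relatively compact subset of the space of transverse pairs. So there are elements $k_i$, in a compact subset of $G$ independent of $\gamma$, with $(\tau_i^+,\tau_i^-)=k_i(P_\alpha,P_\alpha^-)$. As $\gamma_i\tau_i^\pm=\tau_{i-1}^\pm$, we have
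\[
l_i=k_{i-1}^{-1}\gamma_ik_i\in L_\alpha,\qquad \gamma'=k_0\,l\,k_n^{-1},\quad\text{where } l=l_1\cdots l_n .
\]

\smallskip
\emph{Step 3: contraction.}
Take a non-zero $Y_n\in\fn_\alpha^-$ and define $Y_{i-1}=\Ad(l_i)Y_i$. For a small uniform $\epsilon>0$, the elements
\[
h_i=k_i\exp(\epsilon Y_i/|Y_i|)k_i^{-1}
\]
belong to $O$. For $0\le j<n$,
\[
\gamma_{j+1}h_{j+1}\cdots\gamma_nh_n\,\tau_n^+=k_j\exp(t_jY_j)P_\alpha,\qquad t_j=\sum_{i>j}\frac{\epsilon}{|Y_i|}.
\]
Apply \eqref{eq:transverse} with these $h_i$ for $i>j$, with $h_i=1$ for $i<j$, and with $h_j\in O$ arbitrary. It shows that a uniform neighborhood of $\exp(t_jY_j)P_\alpha$ consists of points transverse to $P_\alpha^-$. Thus $t_jY_j$ lies in a fixed bounded subset of $\fn_\alpha^-$, that is,
\[
\sum_{i>j}\frac1{|Y_i|}\le\frac{C}{|Y_j|}\qquad\text{for }0\le j<n .
\]
The sums $\sigma_j=\sum_{i\ge j}1/|Y_i|$ therefore satisfy $\sigma_j\ge(1+1/C)\sigma_{j+1}$, and $1/|Y_0|\ge\sigma_1/C$. It follows that $|Y_0|\le Ce^{-cn}|Y_n|$. So the norm of $\Ad(l)$ on $\fn_\alpha^-$ is at most $Ce^{-cn}$.

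Write $l=k\exp(a)k'$, with $k,k'\in K\cap L_\alpha$ and $\beta(a)\ge0$ for all $\beta\in\Delta\setminus\{\alpha\}$. The norm of $\Ad(l)$ on $\fn_\alpha^-$ is at least $e^{-\alpha(a)}$, so $\alpha(a)\ge cn-C$. For large $n$ this shows that $a\in\fa^+$, hence $a=\mu(l)$. By \eqref{eq:cartan}, $\mu(\gamma)-\mu(l)$ is bounded. As $n\ge c|\gamma|-C$, we conclude that $\alpha(\mu(\gamma))\ge c|\gamma|-C$.
\end{proof}

\section{Examples}

In this section we look at two families of actions. The first consists of product actions, and in the second the groups need not be hyperbolic.

\subsection{Products of rank one spaces}

Let $X=X_1\times\dots\times X_k$ with each $X_i$ of rank one, and let $\rho_i\colon\Gamma\to G_i$ be the projections. There is one simple root $\alpha_i$ for each factor, and $\alpha_i(\mu(\gamma))$ is proportional to the displacement of the base point of $X_i$ under $\rho_i(\gamma)$. So $\Gamma$ is Anosov exactly when some $\rho_i$ has finite kernel and convex cocompact image. With Theorem~\ref{thm:main}, this proves one direction of Corollary~\ref{cor:products}.

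Conversely, suppose that $\rho_1$ has this property, and let $\Omega_1$ be its domain of discontinuity. The horofunction compactification of the $\ell^1$ metric is the product $\overline X_1\times\dots\times\overline X_k$ of the visual compactifications, and
\[
U=(X_1\cup\Omega_1)\times\overline X_2\times\dots\times\overline X_k
\]
compactifies $\Gamma$.

\subsection{Divisible convex sets}

For $G=\SL(n,\R)$, the space $X$ consists of the inner products on $\R^n$ up to scale. A point of the maximal Satake compactification $Z$ is a partial flag, together with an inner product up to scale on each of its successive quotients \cite{BJ}. The group $\mathrm{GL}(n,\R)$ acts continuously on $Z$, and $Z$ is a closed ball with interior $X$ \cite{KL}.

\begin{proof}[Proof of Proposition~\ref{prop:divisible}]
Let $\mathcal D$ be the convex set and $\mathcal C\subset\R^n$ a convex cone over it. Let $\varphi$ be the characteristic function of $\mathcal C$ \cite{Vinberg}. It is homogeneous of degree $-n$ and tends to $\infty$ at $\partial\mathcal C$, and $\log\varphi$ has positive definite Hessian. For $v\in\mathcal C$, the linear form $v^*=-\frac1n\,d_v\log\varphi$ is positive on $\mathcal C$ and satisfies $v^*(v)=1$. The reflection
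\[
s_x(w)=w-2v^*(w)v
\]
depends only on $x=[v]\in\mathcal D$, and it does so equivariantly.

Let $X_x\subset X$ be the fixed set of $s_x$. It consists of the classes of inner products $q$ with $q(v,\cdot)$ proportional to $v^*$. Given $q$, the function $\frac12q(v,v)+\frac1n\log\varphi(v)$ is strictly convex and proper on $\mathcal C$, and its unique critical point is the solution of $q(v,\cdot)=v^*$. So the sets $X_x$ are the fibres of a continuous equivariant map $p\colon X\to\mathcal D$. Let $Z_x$ be the closure of $X_x$ in $Z$, which is fixed pointwise by $s_x$.

We claim that $Z_x\cap Z_{x'}=\emptyset$ for $x\ne x'$. Choose representatives with $v^*(v')=1$. Strict convexity of $\log\varphi$ gives first $\varphi(v')>\varphi(v)$, and then $v'^*(v)>1$. Hence $s_xs_{x'}$ has trace $4v'^*(v)-2>2$ and determinant $1$ on the span of $v$ and $v'$, so it has an eigenvalue greater than $1$. On the other hand, if both reflections fixed a point of $Z$, they would act by isometries on the successive quotients of its flag. All eigenvalues of $s_xs_{x'}$ would then have modulus $1$. This proves the claim.

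The set $\{(x,z)\mid z\in Z_x\}$ is closed in $\mathcal D\times Z$, because locally the reflections $s_x$ are conjugates of a fixed one by a continuous family of matrices. It is therefore proper over $\mathcal D$, and $\Gamma$ acts on it properly discontinuously and cocompactly. By the claim, it projects bijectively onto $U=\bigcup_xZ_x\supset X$. It remains to see that $U$ is open and that this bijection is a homeomorphism.

Let $z\in Z_x$ and let $B\subset\mathcal D$ be a compact ball centered at $x$. Suppose that $y_k\to z$ in $X$ with $p(y_k)\notin B$. Join $y_k$ to a point of $X_x$ by a path in $X$, so that these paths converge to $z$. Each path meets $p^{-1}(\partial B)$, and in the limit $z\in Z_{x'}$ for some $x'\in\partial B$, against the claim. Thus $z$ has an open neighborhood whose intersection with $X$ lies in $p^{-1}(B)$. This neighborhood is contained in $\bigcup_{x'\in B}Z_{x'}$, as required.
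\end{proof}

\section{Zariski dense groups}

Let $G$ be simple and let $\Gamma<G$ be discrete, Zariski dense and compactified. The proof of Theorem~\ref{thm:rank} depends on the size of the centralizers in $\Gamma$.

Let $g\in\Gamma$ be loxodromic. Conjugating $K$, $A$ and $P$, we may assume that $g=m\exp(\lambda)\in MA$, and we construct $f$ for this choice of base point. The centralizer $\Gamma_g$ of $g$ in $\Gamma$ lies in $MA$ and acts by translations on the flat $F=\exp(\fa)o$. The translation vectors form a lattice in a subspace $V\subset\fa$ that contains $\lambda$. We call $\dim V$ the \emph{rank} of $g$.

Theorem~\ref{thm:rank} is the combination of three statements. An element of rank one is Morse (Proposition~\ref{prop:morse}). If there is no such element, then $\cL=\cF$ (Proposition~\ref{prop:full}). If $\cL=\cF$, then $\Gamma$ is a cocompact lattice (Proposition~\ref{prop:lattice}). The first and the last rely on the following remark.

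\begin{lemma}\label{lem:flat}
The set $f(F)$ lies within a bounded distance of $\Gamma_g$.
\end{lemma}

\begin{proof}
For $x\in F$ we have $d(x,gx)=|\lambda|$, so $d_\Gamma(f(x),gf(x))$ is bounded. Thus $f(x)^{-1}gf(x)$ takes finitely many values, and $f(x)$ lies in finitely many cosets $\Gamma_g\eta$.
\end{proof}

\subsection{Elements of rank one}

\begin{proposition}\label{prop:morse}
If $g$ has rank one, then it is Morse in $\Gamma$.
\end{proposition}

\begin{proof}
The subgroup $\langle g\rangle$ is undistorted and has finite index in $\Gamma_g$. By Lemma~\ref{lem:flat} there is $u\colon\fa\to\mathbb{Z}$ such that $f(\exp(a)o)$ is within a bounded distance of $g^{u(a)}$. The function $u$ is coarsely Lipschitz, and $u(a+n\lambda)-u(a)-n$ is bounded for $n\in\mathbb{Z}$. In particular there is $n_0$ such that
\[
|f(\exp(a-u(a)\lambda)o)|\le n_0\qquad\text{for all }a\in\fa .
\]

Let $\rho$ be a representation of $G$ on a Euclidean space, with $\rho(K)$ orthogonal and $\rho(\fp)$ symmetric, that has a unit vector $v$ of highest weight $\chi$ whose line has stabilizer $P$ \cite{BQ}. For $w\in W$, let $v_w$ be the image of $v$ under a representative of $w$ in $K$. Fix a neighborhood $O\subset O_{n_0}$ of $1$ such that $\langle\rho(h'^{-1}h)v_w,v_w\rangle\ge\frac12$ for all $h,h'\in O$ and $w\in W$.

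Say that $j\in\mathbb{Z}$ is \emph{good} for $x\in X$ if $x=g^jh\exp(a)o$ with $h\in O$ and $a\in\fa$. We call $a$ a \emph{position} of $x$ at time $j$. We prove three facts:
\begin{enumerate}[label=(\roman*)]
\item There is $N_0$ such that, for each $x$, all but at most $N_0$ integers are good for $x$.
\item If $a$ and $a'$ are positions of $x$ and $y$ at the same time, then $|a-a'|\le C\,d(x,y)+C$.
\item If $a$ is a position of $x$ at time $j$, then $d_\Gamma(f(x),g^j)\le C|u(a)|+C$.
\end{enumerate}

For (i), write $x=g_xo$ and consider
\[
\Psi(s)=\log\|\rho(\exp(-s\lambda)g_x)\|^2,
\]
with the Hilbert--Schmidt norm. Its derivative is bounded independently of $x$. Write $\exp(-s\lambda)x=k_s\exp(a_s)o$ with $a_s\in\fa^+$, and put $\lambda_s=\Ad(k_s^{-1})\lambda$. Let $v=e_1,e_2,\dots$ be an orthonormal basis of weight vectors, with weights $\chi_i$, and let $(p_i)$ be the probability vector proportional to $(e^{2\chi_i(a_s)})$. A direct computation gives
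\[
\Psi''(s)=4\sum_ip_i\,|\rho(\lambda_s)e_i-\kappa e_i|^2,\qquad \kappa=\sum_ip_i\langle\rho(\lambda_s)e_i,e_i\rangle .
\]
Here $p_1\ge1/\dim\rho$, and the only $Y\in\fp$ with $\rho(Y)v\in\R v$ are those in $\fa$. Hence $\Psi''(s)\ge c\dist(\lambda_s,\fa)^2$.

Since $\int\Psi''$ is bounded, for all but a bounded number of integers $j$ there is $s\in[j,j+1]$ with $\dist(\lambda_s,\fa)$ smaller than a prescribed constant. As $\lambda$ is regular, $k_s$ is then close to the normalizer of $\fa$ in $K$. So $\exp(-s\lambda)x\in O''F$, for a prescribed neighborhood $O''$ of $1$. Now $g^{-j}\exp(s\lambda)$ lies in a compact subset of $MA$, and it preserves $F$. Thus $g^{-j}x\in OF$ if $O''$ is small enough.

For (ii), let $x=g^jh\exp(a)o$ and $y=g^jh'\exp(a')o$. The norm of $\rho(\exp(-a')h'^{-1}h\exp(a))$ is at most $e^{Cd(x,y)}$, and its diagonal coefficient at $v_w$ is at least $\frac12e^{(w\chi)(a-a')}$. This holds for every $w$, and $\max_w(w\chi)(a-a')\ge c|a-a'|$.

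For (iii), the point $g^jh\exp(a-u(a)\lambda)o$ is at distance $|u(a)||\lambda|$ from $x$. By Proposition~\ref{prop:retraction}, its image under $f$ is within distance $n_0+2$ of $g^j$.

\smallskip
We now define a projection to $\langle g\rangle$. If $j$ is good for $x$, choose a position $a$ and let $\epsilon_j(x)\in\{\pm1\}$ be the sign of $u(a)$. If $u(a)=0$ or $j$ is not good, let $\epsilon_j(x)=1$. By (ii) and (iii), if $j$ is good for both $x$ and $y$, then
\begin{equation}\label{eq:signs}
d(x,y)\le c\,d_\Gamma(f(x),g^j)-C\quad\Longrightarrow\quad\epsilon_j(x)=\epsilon_j(y).
\end{equation}
Moreover $\epsilon_j(g^no)$ is the sign of $n-j$ when $|n-j|\ge C$. By (i) and \eqref{eq:signs}, the sum
\[
\pi(\gamma)=\frac12\sum_{j\in\mathbb{Z}}\big(\epsilon_j(\gamma o)-\epsilon_j(o)\big)
\]
has finitely many non-zero terms, and for $\gamma,\gamma'\in\Gamma$ it satisfies
\begin{gather}
|\pi(\gamma)-n|\le C\,d_\Gamma(\gamma,g^n)+C,\label{eq:near}\\
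d_\Gamma(\gamma,\gamma')\le c\,d_\Gamma(\gamma,\langle g\rangle)-C\quad\Longrightarrow\quad|\pi(\gamma)-\pi(\gamma')|\le2N_0 .\label{eq:contract}
\end{gather}

Finally, take a quasi-geodesic with endpoints on $\langle g\rangle$, and let the constants below depend on its own. Consider a maximal subpath, of length $\ell$, that lies outside the $R$-neighborhood of $\langle g\rangle$, with $R$ large. By \eqref{eq:contract}, $\pi$ changes along it by at most $C\ell/R+C$. By \eqref{eq:near}, its endpoints are at distance at most $C\ell/R+CR$. This distance is also at least $c\ell-C$. So $\ell\le CR$ once $R$ is large enough, and $g$ is Morse.
\end{proof}

\subsection{Elements of higher rank}

The next proposition does not use that $\Gamma$ is compactified.

\begin{proposition}\label{prop:full}
If every loxodromic element of $\Gamma$ has rank at least two, then $\cL=\cF$.
\end{proposition}

\begin{proof}
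Consider the closed set
\[
\cE=\{b\in G\mid bP\in\cL\text{ and }bw_0P\in\cL\}.
\]
It is invariant under $\Gamma$ on the left and under $MA$ on the right, and $\cE/MA$ is the space of opposite pairs in $\cL\times\cL$.

\smallskip
\emph{Step 1: invariance under Weyl elements.}
The action of $\Gamma$ on $\cE/MA$ is topologically transitive. Indeed, let $U_1\times U_1'$ and $U_2\times U_2'$ be non-empty open subsets of $\cL\times\cL$ made of opposite pairs. Take a loxodromic $\gamma$ with $\gamma^+\in U_2$ and $\gamma^-\in U_1'$, and points $\xi\in U_1$ and $\xi'\in U_2'$. For large $n$, the pair $(\xi,\gamma^{-n}\xi')$ lies in the first set, and its image under $\gamma^n$ lies in the second.

Hence, for each $w\in W$, the closed invariant set $\{b\in\cE\mid bw\in\cE\}$ is either $\cE$ or nowhere dense in $\cE$. Choose a loxodromic $g\in\Gamma$ whose pair of fixed points avoids the nowhere dense ones, and normalize it as above, so that $g\in MA$ and $1\in\cE$. An open chamber $w\fa^+$ that meets $V$ contains the translation vector of an element of $\Gamma_g$. This element is loxodromic, so $w\in\cE$. By the choice of $g$, it follows that $\cE w=\cE$.

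Fix a plane $V_0\subset V$ that contains $\lambda$. No root vanishes on $V_0$. Group the roots according to the ray that they span in $V_0^*$, and number the classes cyclically as $\Phi_i$, $i\in\mathbb{Z}/2q$, so that $\Phi_{i+q}=-\Phi_i$. Let $N_i$ be the unipotent subgroup with roots $\Phi_i$. The group
\[
P_i=MA\,N_iN_{i+1}\cdots N_{i+q-1}
\]
is the minimal parabolic subgroup of an open chamber that meets $V_0$, and $P_{i+q}$ is opposite to it. For $b\in G$, let $b[i]\in\cF$ be the point fixed by $bP_ib^{-1}$. We have shown that, for each $i$,
\begin{equation}\label{eq:test}
b\in\cE\quad\Longleftrightarrow\quad b[i]\in\cL\ \text{ and }\ b[i+q]\in\cL .
\end{equation}

\smallskip
\emph{Step 2: product structure.}
For $b\in\cE$ put $S_i(b)=\{x\in N_i\mid bx\in\cE\}$. As $N_i\subset P_{i+q+1}$, condition \eqref{eq:test} shows that
\[
S_i(b)=\{x\in N_i\mid (bx)[i+1]\in\cL\}.
\]
The group $N'=N_{i+1}\cdots N_{i+q-1}$ lies in $P_{i+1}$ and is normalized by $N_i$. So for $x\in N_i$ and $y\in N'$ the points $(bx)[i+1]$, $(bxy)[i+1]$ and $(byx)[i+1]$ coincide. This has two consequences for $b\in\cE$:
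\begin{enumerate}[label=(\roman*)]
\item If $y\in N'$ and $by\in\cE$, then $S_i(by)=S_i(b)$. Together with the same statement for the reverse cyclic order, this gives $S_i(by)=S_i(b)$ for all $y\in S_j(b)$ with $j\ne i,i+q$.
\item If $x\in N_i$, $y\in N'$ and $bxy\in\cE$, then $bx\in\cE$. By induction, if $bx_i\cdots x_{i+q-1}\in\cE$ with $x_l\in N_l$, then all the partial products $bx_i\cdots x_l$ are in $\cE$.
\end{enumerate}
Therefore
\begin{equation}\label{eq:product}
\{x\in N_i\cdots N_{i+q-1}\mid bx\in\cE\}=S_i(b)\cdots S_{i+q-1}(b).
\end{equation}
The left-hand side parameterizes the points of $\cL$ opposite to $b[i]$, so it is Zariski dense. Hence each $S_l(b)$ is Zariski dense in $N_l$.

\smallskip
\emph{Step 3: commutators.}
Write $S_l=S_l(1)$. Let $i<j<i+q$, $x\in S_i$ and $y\in S_j$. Applying (i) repeatedly, the elements $x$, $xy$, $xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$ all lie in $\cE$, and $S_l([x,y])=S_l$ for $i<l<j$.

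Now write $[x,y]=u_{i+1}\cdots u_{j-1}$ with $u_l\in N_l$. By (ii) the partial products are in $\cE$. By (i), the only factor that changes the $l$-th set is $u_l$, which translates it. So $S_l([x,y])=u_l^{-1}S_l$, and $u_l$ belongs to the closed subgroup
\[
H_l=\{u\in N_l\mid uS_l=S_l\}.
\]

Since $g\in\Gamma\cap MA$, conjugation by $g$ preserves $S_l$ and $H_l$. Either $g$ or $g^{-1}$ contracts $N_l$, so $H_l$ is connected, and hence Zariski closed. As $u_l$ depends polynomially on $(x,y)$, it lies in $H_l$ for all $x\in N_i$ and $y\in N_j$. Letting $x$ and $y$ tend to $1$, we find that the Lie algebra of $H_l$ contains $[\fg_\beta,\fg_{\beta'}]$ whenever $\beta+\beta'\in\Phi_l$ and the roots $\beta,\beta'$ are linearly independent on $V_0$.

Let $\eta\in\Phi_l$, and let $\nu\in V_0$ be a non-zero vector with $\eta(\nu)=0$. The roots that do not vanish on $\nu$ span a non-zero $W$-invariant subspace of $\fa^*$. As $G$ is simple, this subspace is $\fa^*$. So there is a root $\beta$ with $\beta(\nu)\ne0$ and $\langle\beta,\eta\rangle>0$. Then $\eta-\beta$ is a root, linearly independent of $\beta$ on $V_0$, and $\fg_\eta=[\fg_\beta,\fg_{\eta-\beta}]$ by the representation theory of $\mathfrak{sl}_2$.

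We conclude that $H_l=N_l$, and so $S_l=N_l$, for every $l$. By \eqref{eq:product}, the closed set $\cL$ contains an open dense cell of $\cF$.
\end{proof}

\subsection{Full limit sets}

\begin{proposition}\label{prop:lattice}
If $\cL=\cF$, then $\Gamma$ is a cocompact lattice.
\end{proposition}

\begin{proof}
Fix a loxodromic $g\in\Gamma$, with $F$ and $V$ as above. Put
\[
\Sigma^+=\{\mu(x)\mid x\in X,\ |f(x)|\le1\},\qquad\Sigma=W\Sigma^+\subset\fa .
\]
It suffices to prove that $\Sigma$ is bounded, because the translates of $\{x\mid|f(x)|\le1\}$ cover $X$.

\smallskip
\emph{Step 1: $f$ is bounded on $K\exp(\Sigma^+)o$.}
The action of $\Gamma$ on $\cF$ is minimal. By compactness there is a finite set $\Gamma_0\subset\Gamma$ such that, for all $k,k'\in K$, we can write
\[
\gamma k'=hkp,\qquad\gamma\in\Gamma_0,\quad h\in O_1\cap K,\quad p\in P .
\]
The element $p$ lies in a fixed compact set, so it moves $\exp(a)o$ a bounded distance for every $a\in\fa^+$. Let $x=k\exp(a)o$ with $a\in\fa^+$ and $|f(x)|\le1$. Then $\gamma k'\exp(a)o$ is at a bounded distance from $hx$, and $|f(hx)|\le2$. This proves the assertion.

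Write $x_a=\exp(a)o$. From Step 1, Proposition~\ref{prop:retraction}(b) and \eqref{eq:cartan} we get
\begin{equation}\label{eq:sigma}
c\dist(a,\Sigma)\le|f(x_a)|\le C\dist(a,\Sigma)+C\qquad\text{for all }a\in\fa .
\end{equation}

\smallskip
\emph{Step 2: $\Sigma$ is coarsely a graph over $\fa/V$.}
Let $\operatorname{pr}\colon\fa\to\fa/V$ be the projection. For each $a\in\fa$, Lemma~\ref{lem:flat} gives $\gamma\in\Gamma_g$, with translation vector $v$, such that $f(x_{a-v})=f(\gamma^{-1}x_a)$ is bounded. By \eqref{eq:sigma}, every point of $\fa/V$ is within a bounded distance of $\operatorname{pr}(\Sigma)$.

Next let $a,a'\in\Sigma$ and $t=|\operatorname{pr}(a'-a)|$. Choose $\gamma\in\Gamma_g$ whose translation vector $v$ satisfies $|a'-a-v|\le t+C$. The element $f(x_{a+v})$ is at a bounded distance from $\gamma$. It is also within $Ct+C$ of $f(x_{a'})$, which is bounded. So $|\gamma|$ and $|v|$ are at most $Ct+C$, and therefore
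\[
|a'-a|\le C|\operatorname{pr}(a'-a)|+C .
\]
If $V=\fa$, this says that $\Sigma$ is bounded.

\smallskip
\emph{Step 3: $V=\fa$.}
Let $k=\dim\fa/V$, so that $k<r$, and suppose that $k>0$. A subsequence of the sets $\frac1n\Sigma$ converges, on compact subsets of $\fa$, to a closed $W$-invariant set $\Sigma_\infty$. By Step 2, $\operatorname{pr}$ restricts to a bi-Lipschitz homeomorphism from $\Sigma_\infty$ onto $\fa/V$. Orient $\Sigma_\infty$ by this map, let $\xi(a)$ be its unit tangent $k$-vector, defined almost everywhere, and set
\[
\omega=\int_{\Sigma_\infty}e^{-|a|^2}\,\xi(a)\,d\mathcal{H}^k(a)\ \in\ \textstyle\bigwedge^k\fa .
\]
The image of $\omega$ in $\bigwedge^k(\fa/V)$ is positive, so $\omega\ne0$. Each $w\in W$ is an isometry of $\fa$ that preserves $\Sigma_\infty$, and it either preserves or reverses its orientation. Thus $w\omega=\pm\omega$.

For the reflection along a root vector $H$, this means that $H\wedge\omega=0$ or $\iota_H\omega=0$. If $H$ is of the first kind and $H'$ is of the second, then
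\[
0=\iota_{H'}(H\wedge\omega)=\langle H,H'\rangle\,\omega ,
\]
so $H$ and $H'$ are orthogonal. The root system is irreducible, so all the roots are of the same kind. As they span $\fa$, this forces $k=r$ or $k=0$, a contradiction.
\end{proof}

\end{document}
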